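\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,bottom=4cm]{geometry}
\usepackage{mathtools,amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\lax}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ub}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Boundary Perimeter Bethe Ansatz from a Single Sweep}\\[0.5in]
\textbf{\large Abstract}\\[0.15in]
\begin{minipage}{400pt}
\noindent
We give a short proof of Frassek's boundary perimeter Bethe ansatz for the
rational six-vertex model. Sweeping a Baxter lattice along its reflecting
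boundary builds the partition function from three local steps. The double-row
monodromy intertwines each of them, which shows that the lattice is an invariant
of the twisted Yangian and reduces the algebraic Bethe ansatz formula to a
computation with one magnon. The sum over permutations and reflections obeys the
same three steps by inspection. The normalisation of both formulas comes out as
an explicit product.
\end{minipage}
\end{center}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The perimeter Bethe ansatz goes back to a paper of R.~J.~Baxter from 1987
\cite{Baxter}. It expresses the partition function of the six-vertex model on an
arbitrary lattice of $N$ lines through a Bethe wave function with $2N$ sites and
$N$ magnons, whose inhomogeneities and Bethe roots are read off from the
rapidities. In the rational limit this was later explained in terms of Yangian
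invariants \cite{FKKS}.

R.~Frassek extended the construction to lattices with a reflecting boundary
\cite{Frassek}, using E.~K.~Sklyanin's double-row monodromy \cite{Sklyanin}. His
theorem has three parts. The partition functions of such a lattice are
\begin{enumerate}
\item[(i)] the components of an invariant of the twisted Yangian,
see \eqref{eq:inv} and \eqref{eq:invZ};
\item[(ii)] the normalised components of a Bethe vector of the open chain with
explicit Bethe roots, see \eqref{eq:abaZ};
\item[(iii)] normalised sums over $2^N N!$ reflections and permutations of these
roots, see \eqref{eq:cbaZ}.
\end{enumerate}
The proof in \cite{Frassek} uses $Z$-invariance to pass to a lattice without
crossings. The roots are found from the commutation relations of the reflection
algebra and a Baxter equation. The many-magnon Bethe vector is then evaluated
diagrammatically, with separate cases for reflected and unreflected lines.
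Finally, (iii) is deduced from an off-shell identity, obtained by rewriting the
creation operators in terms of those of the closed chain and quoting the wave
function of the latter. K.~Motegi gave another proof of this identity by an
Izergin--Korepin analysis \cite{Motegi}. We know of no other proof of the
theorem itself.

Here we prove all three parts by one induction, and none of the tools just
listed is needed. We move a straight cut along the boundary, so that the lattice
grows by one crossing, one reflection or one new line at a time. A new line
inserts a singlet, whether or not it is reflected later on. The main point is
that this singlet is already produced by a \emph{single} creation operator
acting on the reference state. All other creation operators pass through it at
the cost of a scalar, so no many-magnon Bethe vector has to be evaluated. The
sum in (iii) is checked directly against the same three steps. Apart from the
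Yang--Baxter equations, the only result we quote is that the creation operators
commute \cite{Sklyanin}.

Several ingredients are known. Comparing the lattice and the wave function
through recursion relations is Baxter's strategy, and the local identities of
Section~\ref{ssec:int} appear in some form in \cite{FKKS,Frassek}. Exchange,
reflection and reduction relations are familiar from form factors \cite{Smirnov}
and from the boundary qKZ equations \cite{RSV,HL,HP}, and our check of the
exchange relation uses the usual case distinction, cf.~\cite{RSZ,HL}. The
one-magnon formula, which we rederive in a few lines, is contained in
\cite{Frassek,Motegi}. What we add is the sweep and the reduction to one magnon.
As a by-product we obtain the normalisation in product form, as Baxter did in
the absence of a boundary, cf.~\cite[Theorem~4.1]{GGS}.

The article is structured as follows. Section~\ref{sec:lattice} defines the
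model and decomposes a lattice into the three steps. Parts (i), (ii) and (iii)
are stated precisely and then proved in Sections~\ref{sec:inv}, \ref{sec:aba}
and~\ref{sec:cba} respectively. We close with a few remarks.

\section{Baxter lattices and their sweep}\label{sec:lattice}

We draw a half-disk with its diameter horizontal and its arc below. It contains
$N$ lines, whose end points on the arc are labelled $1,\ldots,2N$ from left to
right. Line $k$ is oriented from $i_k$ to $j_k<i_k$, and we write
$G=((i_1,j_1),\ldots,(i_N,j_N))$ with $i_1>\ldots>i_N$. The lines in a set
$B\subseteq\{1,\ldots,N\}$ are reflected once at the diameter and the others are
chords. There are no triple points, and the reflection points are distinct.
Line $k$ starts with rapidity $\theta_k$, which changes sign upon reflection.

A chord, or a ray reflected at equal angles, meets each vertical at most once.
This is all we use about the shape of the lines, so they may also be curved and
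cross repeatedly.\footnote{Some condition of this kind is implicit in
\cite{Frassek}. If the edges formed an oriented cycle, the state $2$ could
circulate along it and add further terms to \eqref{eq:Z0}.} Every pair $(G,B)$
is realised by such a lattice.

Each edge carries a state $1$ or $2$. With $\PP$ the permutation on
$\mathbb{C}^2\otimes\mathbb{C}^2$, the weights are the entries of
\begin{equation}
 R(\theta)=\frac{\theta+\PP}{\theta+1}\,,\qquad
 K(\theta)=\frac{\K(\theta)}{q+\theta}\,,\qquad
 \K(\theta)=\begin{pmatrix}q+\theta&0\\0&q-\theta\end{pmatrix}.
\end{equation}
Denote incoming states by $\mu$ and outgoing states by $\nu$. A crossing of two
lines with local rapidities $\vartheta_1,\vartheta_2$ has weight
$\bra{\mu_1\mu_2}R(\vartheta_1-\vartheta_2)\ket{\nu_1\nu_2}$, where the first
line is the one that arrives from below. The reflection of line $k$ has weight
$\bra{\mu}K(\theta_k)\ket{\nu}$, and a line without vertices has weight
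$\delta_{\mu\nu}$. These matrices satisfy the bulk and boundary Yang--Baxter
equations
\begin{align}
 R_{12}(u-w)R_{13}(u)R_{23}(w)&=R_{23}(w)R_{13}(u)R_{12}(u-w)\,,\label{eq:ybe}\\
 R(u-w)K_1(u)R(u+w)K_2(w)&=K_2(w)R(u+w)K_1(u)R(u-w)\,.\label{eq:bybe}
\end{align}

Fix states $\alpha_k$ at $i_k$ and $\beta_k$ at $j_k$. The partition function
$Z(\ba,\bb)$ is the product of all weights, summed over the states of the
internal edges. Let $\ba_0=\bb_0=(1,\ldots,1)$. Reading the lattice from right
to left, $\ba_0$ forces the state $1$ on every edge, so that
\begin{equation}\label{eq:Z0}
 Z(\ba_0,\bb_0)=1\,.
\end{equation}
Let $\ket{\ba,\bb}\in(\mathbb{C}^2)^{\otimes 2N}$ be the basis vector with
$\alpha_k$ at site $i_k$ and $\beta_k$ at site $j_k$. We set
\begin{equation}\label{eq:psi}
 \ket{\Psi}=\sum_{\ba,\bb}Z(\ba,\bb)\ket{\ba,\bb}\,,\qquad
 \ket{\psi}=S_G^{-1}\ket{\Psi}\,,\qquad
 S_G=\prod_{k=1}^N S_{j_k}\,,\qquad
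 S=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The inhomogeneities $v_j$ and the Bethe roots $z_k$ of the lattice are
\begin{equation}\label{eq:roots}
 v_{i_k}=\theta_k\,,\qquad
 v_{j_k}=z_k=\begin{cases}-\theta_k-1&\text{if }k\in B\,,\\
                          +\theta_k-1&\text{if }k\notin B\,.\end{cases}
\end{equation}
Thus $z_k+1$ is always the rapidity with which line $k$ ends. We abbreviate
$\bar z=-z-1$ and take the parameters to be generic, by which we mean
\begin{equation}\label{eq:generic}
 2\theta_k\notin\mathbb{Z}\,,\qquad
 \theta_k\pm\theta_l\notin\mathbb{Z}\quad(k\neq l)\,,\qquad
 q\neq\pm\theta_k\,.
\end{equation}
The formulas we prove are identities of rational functions, so they persist
wherever both sides are defined.

\subsection{The three steps}\label{ssec:sweep}

Move a vertical cut across the half-disk from left to right. After a small
deformation of the lattice it meets the vertices and end points one at a time.
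The part of the lattice to the left of the cut has an even number $L$ of loose
ends, which we regard as the sites of a chain. We list first the end points
already passed, from left to right, and then the edges that meet the cut, from
the arc up to the diameter.

At each stage we define $\ket{\psi}\in(\mathbb{C}^2)^{\otimes L}$ as in
\eqref{eq:psi}, by taking the partition functions of this part and applying
$S^{-1}$ at the ends $j_k$ already passed. Such an end has inhomogeneity $z_k$,
and these $z_k$ are the \emph{roots} of the stage. The inhomogeneity of any other
end is the rapidity of its edge. The sweep starts with $L=0$ and $\ket{\psi}=1$,
and it finishes with $L=2N$ and the data \eqref{eq:psi}, \eqref{eq:roots}.

When the cut passes a point $i_k$, the first end on the cut becomes the last end
on the arc and nothing changes. At every other event the definition of the
weights gives
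\begin{equation}\label{eq:step}
 \ket{\psi}=T\ket{\psi'}\,,
\end{equation}
where from now on a prime refers to the previous stage. There are three cases.
\begin{description}
\item[Exchange.] The cut passes a crossing of the edges at the sites $p$ and
$p+1$. The inhomogeneities of these sites are interchanged, and
\begin{equation}
 T=R_{p,p+1}(v_p-v_{p+1})\,\PP_{p,p+1}
  =\frac{1+(v_p-v_{p+1})\PP_{p,p+1}}{1+v_p-v_{p+1}}\,.
\end{equation}
\item[Reflection.] The cut passes a reflection point. Then $v_L=-v_L'$ and
$T=K_L(v_L)$.
\item[Insertion.] The cut passes the point $p=j_k$, and $y=z_k$ becomes a new
root. Two new sites $p,p+1$ appear, with $(v_p,v_{p+1})=(y,y+1)$. They are joined
by an edge without vertices, so $T=\iota_p$ is the map that inserts at these
sites the singlet
\begin{equation}
 \ket{s}=(S^{-1}\otimes 1)\bigl(\ket{11}+\ket{22}\bigr)=\ket{21}-\ket{12}\,.
\end{equation}
\end{description}
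In the first two cases the roots are unchanged, $T$ is invertible by
\eqref{eq:generic}, and $T$ fixes the reference state
$\ket{\omega}=\ket{1\ldots1}$.

\section{Lattices as invariants of the twisted Yangian}\label{sec:inv}

Let $\lax_j(z)=z+\PP_{0j}$, where $0$ labels an auxiliary space $\mathbb{C}^2$.
The double-row monodromy, whose entries represent the twisted Yangian, is
\begin{equation}\label{eq:U}
 \U(z)=\lax_1(z-v_1)\cdots\lax_L(z-v_L)\,\K_0(z)\,
       \lax_L(z+v_L)\cdots\lax_1(z+v_1)\,.
\end{equation}
We also need
\begin{equation}
 f(z,y)=\bigl((z-y)^2-1\bigr)\bigl((z+y+1)^2-1\bigr)\,,\qquad
 \Lambda(z)=\prod_{k}f(z,z_k)\,,
\end{equation}
where the product runs over the roots. Note that $f(z,y)=f(y,z)=f(z,\bar y)$.
In particular $f(z,z_k)$ equals $f(z,\theta_k)$ for $k\in B$ and $f(z,-\theta_k)$
otherwise.

Part (i) of the theorem states that for every lattice and all $z$
\begin{equation}\label{eq:inv}
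 S_G\,\U(z)\,S_G^{-1}\ket{\Psi}=\Lambda(z)\,\K_0(z)\ket{\Psi}\,,
\end{equation}
and that this equation determines $\ket{\Psi}$ up to a factor. By \eqref{eq:Z0},
any non-zero solution $\ket{\tilde\Psi}$ therefore yields
\begin{equation}\label{eq:invZ}
 Z(\ba,\bb)=\frac{\langle\ba,\bb\ket{\tilde\Psi}}
                 {\langle\ba_0,\bb_0\ket{\tilde\Psi}}\,.
\end{equation}

\subsection{Intertwining relations}\label{ssec:int}

We claim that
\begin{equation}\label{eq:int}
 \U(z)\,T=\begin{cases}
 T\,\U'(z)&\text{for an exchange or a reflection}\,,\\
 f(z,y)\,T\,\U'(z)&\text{for an insertion}\,.\end{cases}
\end{equation}
For an exchange, the Yang--Baxter equation \eqref{eq:ybe} moves $T$ through
$\lax_{p+1}(z+v_{p+1})\lax_p(z+v_p)$ and through
$\lax_p(z-v_p)\lax_{p+1}(z-v_{p+1})$, interchanging $v_p$ and $v_{p+1}$ each
time. For a reflection, the claim is \eqref{eq:bybe} with $u=z$ and $w=v_L$,
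applied to the three middle factors of \eqref{eq:U}. For an insertion we use
$(\PP_{0p}+\PP_{0,p+1})\iota_p=\iota_p$, which is immediate from the form of
$\ket{s}$. Together with $\PP^2=1$ it gives
\begin{equation}
\begin{split}
 \lax_{p+1}(z+y+1)\,\lax_p(z+y)\,\iota_p&=\bigl((z+y+1)^2-1\bigr)\iota_p\,,\\
 \lax_p(z-y)\,\lax_{p+1}(z-y-1)\,\iota_p&=\bigl((z-y)^2-1\bigr)\iota_p\,.
\end{split}
\end{equation}
The other factors of \eqref{eq:U} do not act on the new sites, so
\eqref{eq:int} follows.

At the start of the sweep $\U(z)=\K_0(z)$. By \eqref{eq:step} and
\eqref{eq:int}, the vector $\ket{\chi}=\ket{\psi}$ thus solves
\begin{equation}\label{eq:invstage}
 \U(z)\ket{\chi}=\Lambda(z)\,\K_0(z)\ket{\chi}
\end{equation}
at every stage. At the last stage this is \eqref{eq:inv}.

\subsection{Uniqueness}

We show along the sweep that every solution of \eqref{eq:invstage} is a multiple
of $\ket{\psi}$. This is clear for $L=0$. It is preserved by exchanges and
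reflections, as $T$ is invertible. After an insertion, $\U(y)$ contains the
factor
\begin{equation}
 \lax_p(0)\lax_{p+1}(-1)=(\PP_{p,p+1}-1)\,\PP_{0p}\,,
\end{equation}
and the factors to its left do not act on the sites $p,p+1$. Hence all entries of
$\U(y)$ take values in the image of $\iota_p$. The diagonal matrix
$\Lambda(y)\K(y)$ is non-zero by \eqref{eq:generic}, so a solution has the form
$\ket{\chi}=\iota_p\ket{\chi'}$. By \eqref{eq:int}, $\ket{\chi'}$ is a solution
at the previous stage and therefore a multiple of $\ket{\psi'}$. This completes
the proof of (i).

\section{Algebraic Bethe ansatz from one magnon}\label{sec:aba}

The creation operator $\ub(z)$ is the upper right entry of $\U(z)$ in the
auxiliary space. We quote from \cite{Sklyanin} that $[\ub(z),\ub(w)]=0$ for all
$z,w$ and arbitrary inhomogeneities. We will show that
\begin{equation}\label{eq:aba}
 \ub(z_1)\cdots\ub(z_N)\ket{\omega}
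 =C\prod_{k=1}^N\frac{2z_k}{2z_k+1}\;\ket{\psi}\,,\qquad
 C=\prod_{k=1}^N\gamma_k\prod_{k<l}f(z_k,z_l)\,,
\end{equation}
where
\begin{equation}\label{eq:gamma}
 \gamma_k=2z_k(2z_k+1)(z_k+1-q)\prod_{j<j_k}(z_k+v_j)(z_k-v_j+1)
 \prod_{l:\;j_l<j_k<i_l}(z_k^2-\theta_l^2)\,.
\end{equation}
None of these factors vanishes under \eqref{eq:generic}. Put
$\ub_G=S_G\ub S_G^{-1}$ and $\ket{\Omega}=S_G\ket{\omega}$. Applying $S_G$ to
\eqref{eq:aba} and using \eqref{eq:Z0} then gives part (ii) of the theorem,
\begin{equation}\label{eq:abaZ}
 Z(\ba,\bb)=\frac{\bra{\ba,\bb}\ub_G(z_1)\cdots\ub_G(z_N)\ket{\Omega}}
                 {\bra{\ba_0,\bb_0}\ub_G(z_1)\cdots\ub_G(z_N)\ket{\Omega}}\,.
\end{equation}
As in \cite{Frassek}, any of the roots $z_k$ in \eqref{eq:abaZ} may be replaced
by $\bar z_k$.

\subsection{One magnon}

Let $\ket{x}$ be the basis vector with a single state $2$, at site $x$. For
arbitrary inhomogeneities we have
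\begin{equation}\label{eq:one}
 \ub(z)\ket{\omega}=\frac{2z}{2z+1}\sum_{x=1}^L
 \bigl(\phi_x(z)-\phi_x(\bar z)\bigr)\ket{x}\,,
\end{equation}
with
\begin{equation}\label{eq:phi}
 \phi_x(z)=(q-z-1)(z+v_x)\prod_{j<x}(z+v_j)(z-v_j+1)\prod_{j>x}(z^2-v_j^2)\,.
\end{equation}
To see this, follow the single state $2$. It enters through the auxiliary space,
which visits the sites $1,\ldots,L$ and then returns. At a factor $\lax_j(u)$ the
state $2$ stays in its space with weight $u$ or changes over with weight $1$,
while $\ket{11}$ has weight $u+1$. To end at site $x$ it must pass all sites
$j<x$ on the way in, and it is left at $x$ either on the way in or on the way
out. Hence
\begin{equation}\label{eq:path}
 \bra{x}\ub(z)\ket{\omega}=\bigl[(z-v_x)a_x+(z+v_x)d_x\bigr]
 \prod_{j<x}(z+v_j)(z-v_j+1)\,,
\end{equation}
where $a_x$ and $d_x$ are the reference-state expectation values of the two
diagonal entries of the monodromy of the sites $j>x$. The same rule gives
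$a_{x-1}=((z+1)^2-v_x^2)a_x$ and $d_{x-1}=(z^2-v_x^2)d_x+a_x$, with $a_L=q+z$ and
$d_L=q-z$. Therefore
\begin{equation}
 a_x=(q+z)\prod_{j>x}(\bar z^2-v_j^2)\,,\qquad
 (2z+1)d_x=a_x+2z(q-z-1)\prod_{j>x}(z^2-v_j^2)\,,
\end{equation}
and substituting this into \eqref{eq:path} yields \eqref{eq:one}.

Now consider the chain just after the insertion of the root $y=z_k$, so that
$(v_p,v_{p+1})=(y,y+1)$. Every $\phi_x(z)$ contains the factor $z+v_{p+1}$. It
also contains $z-v_p$ if $x<p$, and $z-v_{p+1}+1$ if $x>p+1$. Thus
\begin{equation}\label{eq:pin}
 \phi_x(\bar y)=0\,,\qquad
 \phi_x(y)=\gamma_k\,(\delta_{x,p}-\delta_{x,p+1})\,.
\end{equation}
The two non-zero values are read off from \eqref{eq:phi}. They agree with
\eqref{eq:gamma} because the sites $j<p$ lie on the arc, while the sites $j>p+1$
belong to the lines with $j_l<j_k<i_l$ and have $v_j=\pm\theta_l$. So a single
creation operator produces the singlet,
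\begin{equation}\label{eq:key}
 \ub(y)\ket{\omega}=\frac{2y}{2y+1}\,\gamma_k\;\iota_p\ket{\omega'}\,.
\end{equation}

\subsection{Induction along the sweep}

At each stage let $\ket{\Phi}=\prod_l\ub(z_l)\ket{\omega}$, with one factor for
each root. For an exchange or a reflection, \eqref{eq:int} and
$T\ket{\omega'}=\ket{\omega}$ give $\ket{\Phi}=T\ket{\Phi'}$. For an insertion we
let the new operator act first. Then \eqref{eq:key} and \eqref{eq:int} give
\begin{equation}
 \ket{\Phi}=\frac{2y}{2y+1}\,\gamma_k\prod_{l}f(z_l,y)\;\iota_p\ket{\Phi'}\,,
\end{equation}
where $l$ runs over the earlier roots. Up to these scalars $\ket{\Phi}$ obeys the
recursion \eqref{eq:step}, and it also starts from $1$. Collecting the scalars
proves \eqref{eq:aba}.

Finally, \eqref{eq:one} shows that
$\ub(\bar z)\ket{\omega}=-\frac{z+1}{z}\,\ub(z)\ket{\omega}$. As the creation
operators commute, replacing $z_k$ by $\bar z_k$ multiplies the Bethe vector by a
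non-zero number, which cancels in \eqref{eq:abaZ}. This completes the proof
of~(ii).

\section{The coordinate wave function along the sweep}\label{sec:cba}

For a chain with roots $z_1,\ldots,z_m$ and a set of sites
$\mathbf{x}=\{x_1<\ldots<x_m\}$, the coordinate wave function is
\begin{equation}\label{eq:wave}
 \Upsilon(\mathbf{x})=\sum_{\tau}\sum_{\sigma\in S_m}(-1)^{|\tau|}
 \prod_{k<l}{\rm A}\bigl(z^\tau_{\sigma(k)},z^\tau_{\sigma(l)}\bigr)
 \prod_{k=1}^m\phi_{x_k}\bigl(z^\tau_{\sigma(k)}\bigr)\,,
\end{equation}
with
\begin{equation}
 {\rm A}(t_1,t_2)=\frac{(t_1-t_2+1)(t_1+t_2+2)}{(t_1-t_2)(t_1+t_2+1)}\,.
\end{equation}
Here $\tau$ runs over the $2^m$ ways of replacing some of the $z_k$ by
$\bar z_k$, and $|\tau|$ is the number of replacements. All terms are finite by
\eqref{eq:generic}. Let $\ket{\mathbf{x}}$ be the basis vector with the state $2$
exactly at the sites in $\mathbf{x}$, and put
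$\ket{\Upsilon}=\sum_{\mathbf{x}}\Upsilon(\mathbf{x})\ket{\mathbf{x}}$. We will
show that at the end of the sweep
\begin{equation}\label{eq:cba}
 \ket{\Upsilon}=C\ket{\psi}\,,
\end{equation}
with $C$ as in \eqref{eq:aba}.

Since $S^{-1}\ket{1}=\ket{2}$ and $S^{-1}\ket{2}=-\ket{1}$, we have
$S_G^{-1}\ket{\ba,\bb}=(-1)^{\mathcal{I}(\bb)}\ket{\mathbf{x}}$. Here
$\mathbf{x}=\{i_k\,|\,\alpha_k=2\}\cup\{j_k\,|\,\beta_k=1\}$, and
$\mathcal{I}(\bb)$ is the number of $k$ with $\beta_k=2$. So \eqref{eq:cba} and
\eqref{eq:Z0} give part (iii) of the theorem: $Z(\ba,\bb)$ vanishes unless
$\mathbf{x}$ has $N$ elements, and then
\begin{equation}\label{eq:cbaZ}
 Z(\ba,\bb)=(-1)^{\mathcal{I}(\bb)}\,
 \frac{\Upsilon(\mathbf{x})}{\Upsilon(\mathbf{x}_0)}\,,\qquad
 \mathbf{x}_0=\{j_1,\ldots,j_N\}\,,\qquad \Upsilon(\mathbf{x}_0)=C\,.
\end{equation}
Replacing a root $z_k$ by $\bar z_k$ only changes the sign of $\Upsilon$ and does
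not affect the ratio.

To prove \eqref{eq:cba} we compare $\ket{\Upsilon}$ with $\ket{\Upsilon'}$ for
each of the three steps. We think of a term of $\ket{\Upsilon}$ as a placement of
the roots, each reflected or not, on distinct sites.

\subsection{Reflection}

A root on a site $x<L$ depends on $v_L$ only through $v_L^2$. If site $L$ is
occupied, pair the terms that have $t$ and $\bar t$ there. As
${\rm A}(t_1,t)={\rm A}(t_1,\bar t)$, the pair combines into a multiple of
\begin{equation}
 \phi_L(t)-\phi_L(\bar t)=(2t+1)(q-v_L)\prod_{j<L}(t+v_j)(t-v_j+1)\,.
\end{equation}
Thus $\Upsilon(\mathbf{x})$ is even in $v_L$ if $L\notin\mathbf{x}$, and it is
$q-v_L$ times an even function otherwise. This says that
$\ket{\Upsilon}=K_L(v_L)\ket{\Upsilon'}$.

\subsection{Exchange}

Write $(u,w)=(v_p,v_{p+1})$. Group together the terms that agree outside the
sites $p,p+1$ and have the same set of (possibly reflected) roots on these two
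sites. This set is empty, $\{t\}$ or $\{t_1,t_2\}$. Up to a common factor that is
symmetric in $u$ and $w$, the sum of a group is then given on the sites $p,p+1$
by $\xi_0$, $\xi_1$ or $\xi_2$ respectively, where $\xi_0=\ket{11}$ and
\begin{align}
 \xi_1&=(t-w)\ket{21}+(t-u+1)\ket{12}\nonumber\\
      &=\tfrac12(2t-u-w+1)\bigl(\ket{21}+\ket{12}\bigr)
        +\tfrac12(u-w-1)\ket{s}\,,\\[1ex]
 \xi_2&=\Bigl[\frac{t_1-t_2+1}{t_1-t_2}\,(t_1-w)(t_2-u+1)
        +(t_1\leftrightarrow t_2)\Bigr]\ket{22}\nonumber\\
      &=\bigl[2t_1t_2+2uw-(t_1+t_2+1)(u+w-1)\bigr]\ket{22}\,.\label{eq:xi2}
\end{align}
The operator $T$ fixes symmetric vectors and multiplies $\ket{s}$ by
$(u-w-1)/(w-u-1)$. Hence $T\xi_r(w,u)=\xi_r(u,w)$ for $r=0,1,2$, and
$\ket{\Upsilon}=T\ket{\Upsilon'}$.

\subsection{Insertion}

Let $y=z_k$ be the new root. By \eqref{eq:pin}, a term vanishes unless $y$ is
unreflected and sits on $p$ or $p+1$. The terms with a second root on these two
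sites cancel in pairs, because \eqref{eq:xi2} is zero for $t_1=u=y$ and $w=y+1$.
In the remaining terms $y$ contributes $\gamma_k\ket{s}$, and the other roots form
an arbitrary term of $\ket{\Upsilon'}$. Each such root $t$ picks up an extra
factor from $y$ and from the two new sites, namely
\begin{equation}
\begin{aligned}
 {\rm A}(t,y)\,(t^2-y^2)\bigl(t^2-(y+1)^2\bigr)&=f(t,y)
   &&\text{if it lies to their left}\,,\\
 {\rm A}(y,t)\,(t+y)(t-y+1)(t+y+1)(t-y)&=f(t,y)
   &&\text{if it lies to their right}\,.
\end{aligned}
\end{equation}
As $f(\bar t,y)=f(t,y)$, this factor is the same in all terms, and
\begin{equation}
 \ket{\Upsilon}=\gamma_k\prod_l f(z_l,y)\;\iota_p\ket{\Upsilon'}\,,
\end{equation}
with $l$ running over the earlier roots.

So $\ket{\Upsilon}$ starts from $1$ and obeys the recursion \eqref{eq:step} up to
scalars whose product is $C$. This proves \eqref{eq:cba} and with it (iii).

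\section{Conclusions}

We have derived the three parts of the boundary perimeter Bethe ansatz from the
single recursion \eqref{eq:step}. The identity between the algebraic and the
coordinate Bethe vectors at arbitrary roots \cite{Frassek,Motegi} was needed only
for one magnon, and we have not reproved it in general.

Two inputs of the original proof now appear as consequences. The right-hand side
of \eqref{eq:cbaZ} depends on the lattice only through $G$, $B$ and the
rapidities, which is $Z$-invariance. Moreover, the function
$Q(z)=\prod_k(z-z_k)(z-\bar z_k)$ satisfies $\Lambda(z)=Q(z-1)Q(z+1)$ and
$\prod_j((z+1)^2-v_j^2)=Q(z)Q(z+1)$, so the Baxter equations of \cite{Frassek}
hold identically.

The derivation of \eqref{eq:inv} uses the K-matrix only through the boundary
Yang--Baxter equation, and it applies equally to non-diagonal solutions.
Sections~\ref{sec:aba} and~\ref{sec:cba} rely on the reference state. It would be
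interesting to find a replacement for \eqref{eq:key} when no such state is
available.

\end{document}
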